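# Cameron's greedy conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** The greedy algorithm builds a base for a permutation group by repeatedly fixing a point in a largest orbit of the current stabiliser. Cameron conjectured in 1999 that for primitive groups it is optimal up to an absolute constant factor. We disprove this. For all $3\le b\le \ell$ there is a primitive group of base size $b$ in which every greedy base has length exactly $\ell$. In degree $n$, greedy bases can have length at least $(b-2-o(1))\log^* n$. We also prove an upper bound of order $b\log^* n$ for iterated wreath products of primitive groups over a fixed bottom group of degree at least 200.

## 1. Introduction

Apart from one remark on algebraic groups, all groups are finite. Logarithms are to base 2, and $\log^* n$ is the number of times $\log$ must be applied to $n$ to reach a value at most 1.

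A *base* for $G\le \mathrm{Sym}(\Omega)$ is a tuple of points with trivial pointwise stabiliser. The least length of a base is $b(G)$. Call a point *optimal* for a group if it lies in a largest orbit. A tuple $(\alpha_1,\dots,\alpha_t)$ is *greedy* if each $\alpha_i$ is optimal for $G_{\alpha_1,\dots,\alpha_{i-1}}$. A *greedy base* is a greedy tuple that stops as soon as it is a base. Write $g(G)$ and $\mathcal G(G)$ for the least and greatest lengths of a greedy base, so that $b(G)\le g(G)\le\mathcal G(G)$.

Blaha [2] proved that computing $b(G)$ is NP-hard and that $\mathcal G(G)=O(b(G)\log\log n)$ in degree $n$. He showed by intransitive examples that this bound is sharp. Cameron [5] predicted that primitive groups behave much better.

**Cameron's Greedy Conjecture.** *There is an absolute constant $c$ such that $\mathcal G(G)\le c\,b(G)$ for every primitive group $G$.*

For connected algebraic groups, Burness, Guralnick and Saxl [4, Proposition 2.5] showed that choosing generic points gives a base within one of the minimum length. The conjecture asks whether points in largest orbits are an adequate finite substitute for generic points.

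All previous results support the conjecture. It holds for:

- primitive groups of odd order (Brenner, del Valle and Roney-Dougal [3]);
- almost simple groups with sporadic socle (del Valle [6]);
- almost simple groups with socle $A_m$, except possibly on $r$-sets with $2r<m<4r^2$ (del Valle and Roney-Dougal [7]);
- groups of diagonal type, where $\mathcal G(G)\le b(G)+1$ and equality can occur (Huang and Roney-Dougal [10]).

We show that $\mathcal G(G)$ is not bounded by any function of $b(G)$, and that no tie-breaking rule repairs this.

**Theorem A.** *For all integers $3\le b\le \ell$ there is a primitive group $G$ with $b(G)=b$ in which every greedy base has length exactly $\ell$.*

If $G$ is transitive and $b(G)\le2$, every greedy base has length $b(G)$. So Theorem A determines all pairs $(b(G),\mathcal G(G))$ that occur for primitive groups.

**Theorem B.** *In each case below there is a sequence of primitive groups $G$, in product action, with degrees $n\to\infty$.*

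1. *For every $b\ge3$: groups $G=S_b\wr T$ with $b(G)=b$ and $g(G)\ge (b-2-o(1))\log^* n$.*
2. *For every non-regular primitive group $L$ and every $s\ge1$: groups $G=L\wr T$ with $b(G)\le b(L)+s+1$ and $g(G)\ge(s-o(1))\log^* n$.*

*Each $T$ is an iterated wreath product of symmetric groups and cyclic groups of prime order.*

By varying $L$ we obtain counterexamples of affine type, of product type and of twisted wreath type.

**Theorem C.** *There is an absolute constant $C$ with the following property. Let $L$ be a permutation group of degree $q\ge200$, let $W=P_1\wr\dots\wr P_r$ with each $P_i$ primitive, and let $T\le W$. If $L\wr T$ has degree $n$ in product action, then*
$$\mathcal G(L\wr T)\le C\,(\log q)\; b(L\wr W)\,\log^* n .$$

Fix a non-regular primitive group $L$ of degree at least 200, and let $b\ge 2b(L)+2$. Theorems B and C show that, among the groups $L\wr P_1\wr\dots\wr P_r$ of base size at most $b$, the worst-case growth of greedy bases has exact order $b\log^* n$.

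The proofs of Theorems A and B are elementary. Theorem C uses the classification of finite simple groups through two results quoted in Section 6.

The idea is as follows. A largest orbit of $B\wr S_k$ uses every orbit of $B$ whose size exceeds a threshold. We arrange that one such orbit leaves a copy of an earlier group untouched, which costs the greedy algorithm a step. If few orbits exceed the threshold, then $k$ is small enough for the base size to stay unchanged. Sections 2 and 3 suffice to disprove the conjecture.

## 2. Orbits of wreath products

Let $A\le\mathrm{Sym}(\Omega)$ and $T\le S_m$. The group $A\wr T$ acts on $\Omega^m$ in product action. Wreath products of top groups act imprimitively on the coordinates, so $(A\wr T)\wr T'=A\wr(T\wr T')$.

Direct products act on Cartesian products. A point is optimal for a direct product exactly when each component is optimal. So $g$ and $\mathcal G$ of a direct product are the maxima of their values on the factors.

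If $L$ is primitive and non-regular and $T$ is transitive, then $L\wr T$ is primitive [8, Lemma 2.7A]. A point stabiliser is $A\wr T$, where $A$ is a point stabiliser of $L$. Each of $b,g,\mathcal G$ is one larger for $L\wr T$ than for $A\wr T$. We therefore work with groups $A$ that have a fixed point.

The *type* of a tuple is its orbit. A $d$-tuple of points of $\Omega^m$ gives an element of $\Omega^d$ in each coordinate, and so colours the coordinates by $A$-types. Types for $A\wr T$ correspond to $T$-orbits on these colourings. Up to conjugacy, the stabiliser of the tuple is
$$(A_1\times\dots\times A_m)\rtimes T_0, \tag{1}$$
where $A_i$ is the stabiliser in $A$ of the $i$th coordinate and $T_0$ is the stabiliser in $T$ of the colouring. This description is standard; see [1].

In particular $b(A\wr T)\ge b(A)$. Let $R_d(A)$ be the number of regular orbits of $A$ on $\Omega^d$. If $R=R_d(A)$ and $p$ is prime, then (1) gives
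$$R_d(A\wr C_p)=\frac{R^p-R}{p},\qquad R_d(A\wr S_k)=\binom Rk. \tag{2}$$

Now let $B$ have orbits $\sigma$, with sizes $w_\sigma$ and point stabilisers $B_\sigma$. An orbit of $B\wr S_k$, where $k\ge1$, is specified by multiplicities $n_\sigma$ with sum $k$. Its size and point stabiliser are
$$k!\prod_\sigma\prod_{j=1}^{n_\sigma}\frac{w_\sigma}{j}\qquad\text{and}\qquad\prod_{\sigma:\,n_\sigma>0} B_\sigma\wr S_{n_\sigma}. \tag{3}$$
The orbit is largest exactly when the $k$ quotients in (3) are $k$ largest members of the family $(w_\sigma/j)_{\sigma,\,j\ge1}$. This is the Jefferson–D'Hondt apportionment rule. A similar description for actions on subsets appears in [7].

**Lemma 2.1.**

1. *In a largest orbit of $B\wr S_k$, we have $n_\sigma\le (n_\tau+1)w_\sigma/w_\tau$ for all $\sigma,\tau$.*
2. *If $\theta>0$ and $k=\sum_\sigma\lfloor w_\sigma/\theta\rfloor\ge1$, then $B\wr S_k$ has a unique largest orbit, given by $n_\sigma=\lfloor w_\sigma/\theta\rfloor$.*
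3. *$g(B\wr S_k)\ge g(B)$.*

*Proof.* For part 1, if $n_\sigma>0$ then the chosen quotient $w_\sigma/n_\sigma$ is at least the unchosen quotient $w_\tau/(n_\tau+1)$. For part 2, exactly $k$ quotients are at least $\theta$.

For part 3, use induction on $|B|$, the case $B=1$ being trivial. In a largest orbit of $B\wr S_k$, some largest $B$-orbit $\sigma$ has $n_\sigma\ge1$. So the first greedy step leaves a direct factor $B_\sigma\wr S_{n_\sigma}$. This factor needs at least $g(B_\sigma)\ge g(B)-1$ further steps. ∎

## 3. The counterexample

Call $A\ne1$ a *$d$-seed* if it has a fixed point, has a unique largest orbit, and satisfies $R_d(A)\ge2$.

Let $A$ be a $d$-seed of degree $N$ whose largest orbit has size $a$. For a prime $p$, define
$$B=A\wr C_p,\qquad \theta=pa^{p-1},\qquad k=\sum_\sigma\lfloor w_\sigma/\theta\rfloor,\qquad A'=B\wr S_k,$$
where $\sigma$ runs over the orbits of $B$.

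**Proposition 3.1.** *For fixed $A$, the integer $k$ is positive and bounded by a polynomial in $p$. For all large $p$, the group $A'$ is a $d$-seed and $g(A')\ge g(A)+1$.*

*Proof.* Let $0$ be a fixed point of $A$ and let $\alpha$ be optimal. They lie in different orbits, since $a\ge2$. By (1), the point $(0,\alpha,\dots,\alpha)$ has stabiliser $A\times (A_\alpha)^{p-1}$ in $B$. Its orbit $\sigma_0$ therefore has size exactly $\theta$. In particular $k\ge1$.

Every non-largest orbit of $A$ has size at most $a-1\le a(1-1/N)$. So a point with $j$ non-optimal coordinates lies in a $B$-orbit of size at most $pa^p(1-1/N)^j$. If this is at least $\theta$, then $j\le N\ln N$. Hence at most $(pN+1)^{N\ln N}$ orbits contribute to $k$, and each contributes at most $a$. This gives the polynomial bound.

By Lemma 2.1(2), $A'$ has a unique largest orbit, and $\sigma_0$ has multiplicity 1 in it. By (3), the stabiliser of an optimal point has $A$ as a direct factor. Thus $g(A')\ge g(A)+1$.

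For large $p$ we have $R_d(B)\ge(2^p-2)/p>k$, so $R_d(A')\ge2$ by (2). Finally, $A'$ fixes the point whose coordinates are all $0$. ∎

The point stabiliser $C_2$ of $S_3$, acting on three points, is a 2-seed. Applying Proposition 3.1 $t$ times gives a transitive group $T$ with
$$b(S_3\wr T)\le3,\qquad g(S_3\wr T)\ge t+2.$$
Since $S_3\wr T$ is primitive, **the Greedy Conjecture is false.** These examples are affine groups over $\mathbb F_3$.

## 4. Proof of Theorem A

We now show that the construction can be made to add exactly one step. By a *stabiliser of $A$* we mean the pointwise stabiliser of a possibly empty tuple. For $e\ge1$, say that $A$ has property $P(e)$ if every stabiliser $X$ of $A$ satisfies both of the following:

- $\mathcal G(X)\le e$;
- $X_\alpha$ has at least two largest orbits whenever $\alpha$ is optimal for $X$.

**Proposition 4.1.** *If a $d$-seed $A$ has $P(e)$, then $A'$ has $P(e+1)$ for all large $p$.*

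*Proof.* By (1), every stabiliser of $B$ has the form $Y=(X_1\times\dots\times X_p)\rtimes Z$. Here the $X_i$ are stabilisers of $A$, and $Z$ is $1$ or $C_p$. Every stabiliser of $A'$ is a direct product of groups $Y\wr S_n$ with $1\le n\le k$. It suffices to check the two conditions for one such factor.

After one greedy step in $Y\wr S_n$, the stabiliser is a direct product of groups $Y_y\wr S_{n'}$ with $1\le n'\le k$. By Lemma 2.1(1), each point $y$ that occurs has an orbit of size at least $1/(k+1)$ times that of a largest $Y$-orbit. If $j$ coordinates of $y$ are non-optimal for the corresponding $X_i$, then
$$p(1-1/N)^j\ge 1/(k+1).$$
So $j=O(\log p)$, with a constant depending only on $A$.

Write $Y_y=(X_1'\times\dots\times X_p')\rtimes Z'$. By $P(e)$, at least $p-j$ of the $X_i'$ have two or more largest orbits. Consider the orbits of $Y_y$ in which every coordinate is optimal and the colouring has trivial stabiliser in $Z'$. For large $p$ their number is at least $(2^{p-j}-2)/p>k$, and they are exactly the largest orbits of $Y_y$.

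A largest orbit of $Y_y\wr S_{n'}$ is therefore given by any $n'$ distinct orbits of this kind. There are at least two such choices, which proves the second condition.

It also follows that after the second greedy step the stabiliser is a direct product of groups $(X_i')_\beta$, with $\beta$ optimal for $X_i'$. Each needs at most $e-1$ further steps. The total is at most $e+1$. ∎

Fix $b\ge3$ and put $d=b-1$. Define $L$ as follows.

- If $b$ is odd, let $V=\mathbb F_3^{\,b-1}$ and let $L=V\rtimes \mathrm{Sp}(V)$ act on $V$.
- If $b$ is even, let $V=\mathbb F_2^{\,b}$ and let $L=\mathrm{Sp}(V)$ act on $V\setminus\{0\}$.

Both groups are primitive and non-regular. Let $A$ be the stabiliser of $0$ in the first case, and of a vector $v_0$ in the second.

Every stabiliser of $A$ is the pointwise stabiliser $X_U$ in $\mathrm{Sp}(V)$ of a subspace $U$. By Witt's theorem, the orbits of $X_U$ on $V$ are the single vectors of $U$ and the nonempty sets $(v+U^\perp)\setminus U$. If $U\ne V$, then $X_U$ contains a transvection, so its optimal points lie outside $U$. Hence
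$$b(X_U)=\mathcal G(X_U)=\dim V-\dim U.$$
In particular $b(A)=g(A)=\mathcal G(A)=d$.

The unique largest orbit of $A$ is $V\setminus\{0\}$ or $V\setminus v_0^\perp$, respectively. Bases of $V$ with different Gram matrices, beginning with $v_0$ in the second case, show that $R_d(A)\ge2$. So $A$ is a $d$-seed.

To check $P(d)$, note that after fixing an optimal point we have $|U|\ge3$ in the first case and $|U|\ge4$ in the second. There are three possibilities.

- If $U=V$, all orbits are singletons.
- If $U\ne V$ is non-degenerate, each of the $|U|$ cosets of $U^\perp$ meets $U$ once. This gives $|U|$ largest orbits.
- If $U$ is degenerate, then $|U|-|U|/|U\cap U^\perp|\ge2$ cosets of $U^\perp$ miss $U$. These are largest orbits.

So $A$ has $P(d)$.

Apply Propositions 3.1 and 4.1 a total of $\ell-b$ times. We obtain a transitive group $T$ such that every greedy base of $A\wr T$ has length $\ell-1$. Also $b(A\wr T)=d$, because $b(A)=d$ and $R_d(A\wr T)\ge2$. The primitive group $L\wr T$ proves Theorem A. ∎

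## 5. Proof of Theorem B

We now keep a copy of the previous group untouched for $s$ consecutive steps.

**Proposition 5.1.** *Let $s\ge1$. Suppose that $A\ne1$ has a fixed point, that its greedy $s$-tuples form a single orbit, and that $R_d(A)\ge2$. Then for every $t\ge1$ there is an iterated wreath product $T$ of symmetric groups and cyclic groups of prime order such that*
$$b(A\wr T)\le d,\qquad g(A\wr T)\ge st,\qquad \log^* n\le t+o(t),$$
*where $n$ is the degree of $A\wr T$.*

Fix such a group $A$ on $\Omega$, and put $N=|\Omega|$ and $\lambda=2^{-s}$. Consider a tuple of at most $s$ points of $\Omega^m$. Call a coordinate a *defect* if the tuple in that coordinate is not greedy for $A$. Defects remain defects when the tuple is extended, and all non-defects have the same $A$-type. Write $D(\sigma)$ for the number of defects in a tuple of type $\sigma$.

**Lemma 5.2.** *There is $\varepsilon\in(0,1/4)$, depending only on $A$ and $s$, with the following property. Let $B=A\wr U$ with $U\le S_m$. Suppose that*
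$$xm\ge1,\qquad x^\lambda\le\varepsilon,\qquad |U|\le2^{xm},\qquad k\ge2^{mx^\lambda}.$$
*Then every $B$-type of length $s$ with at most $xm$ defects occurs among the $k$ coordinates of every greedy $s$-tuple for $B\wr S_k$.*

*Proof.* Fix such a type $\sigma_s$, and let $\sigma_i$ be its initial segment of length $i$. Let $n_i$ be the multiplicity of $\sigma_i$ after $i$ greedy steps, so $n_0=k$.

Fix $i\ge1$ and put $\tau=\sigma_{i-1}$. The types $\sigma$ of length $i$ extending $\tau$ correspond to the orbits of $B_\tau$. Denote the sizes of these orbits by $w_\sigma$. Let $a$ be the largest orbit size of the stabiliser in $A$ of a greedy $(i-1)$-tuple. By (1),
$$w_\sigma\le |U|\,N^{D(\tau)}a^m(1-1/N)^{D(\sigma)-D(\tau)},\qquad w_{\sigma_i}\ge a^mN^{-xm}.$$
Since $D(\tau)\le xm$ and $1/2\le1-1/N\le2^{-1/N}$, we obtain
$$w_\sigma/w_{\sigma_i}\le2^{cxm-D(\sigma)/N},\qquad\text{where } c=\log(4N^2).$$

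Suppose that $n_i<2^{ym}$ with $x\le y\le\varepsilon$. Then $n_i+1\le2^{2ym}$. Apply Lemma 2.1(1) to the factor $B_\tau\wr S_{n_{i-1}}$, if it is present. The multiplicity of each $\sigma$ is at most
$$2^{(c+2)ym-D(\sigma)/N}.$$
It is therefore zero unless $D(\sigma)\le zm$, where $z=N(c+2)y$.

For small $\varepsilon$ we have $z\le1/2$. The number of types with at most $zm$ defects is then at most $2^{H_2(z)m}N^{szm}$, where $H_2$ is the binary entropy function. Summing the multiplicities gives
$$n_{i-1}\le 2^{m((c+2)y+H_2(z)+sz\log N)}<2^{m\sqrt y}.$$
The last inequality holds for sufficiently small $\varepsilon$, since $H_2(z)=O(y\log(1/y))$.

If $n_s=0$, apply this implication $s$ times, starting with $y=x$. It gives $k<2^{mx^\lambda}$, a contradiction. ∎

*Proof of Proposition 5.1.* For a prime $p$, put
$$x_1=(\log p)/p,\qquad x_{j+1}=4x_j^\lambda.$$
By induction $x_j\le16x_1^{\lambda^{j-1}}$. So we can choose $p$, with $\log p=O(2^{st})$, such that $x_j\le\varepsilon$ for all $j\le t+1$. Then $x_{j+1}\ge4x_j$ for $j\le t$, and hence $\sum_{j\le t+1}x_j<1/2$.

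Let $T_0$ be trivial of degree 1. For $1\le j\le t$, define
$$U_j=T_{j-1}\wr C_p,\qquad m_j=\deg U_j,\qquad k_j=\lceil2^{m_jx_j^\lambda}\rceil,\qquad T_j=U_j\wr S_{k_j}.$$
We have $m_jx_j\ge1$ and $\log k_j\le2m_jx_j^\lambda$. We also have $|U_j|\le2^{x_jm_j}$. This is clear for $j=1$, and inductively
$$\frac{\log|U_{j+1}|}{m_{j+1}}\le \frac{\log|U_j|}{m_j}+\frac{\log k_j}{m_j}+\frac{\log p}{p}\le x_j+2x_j^\lambda+x_1\le x_{j+1}.$$

*Greedy bases.* Put $B=A\wr U_j=(A\wr T_{j-1})\wr C_p$. Take an $s$-tuple which is constantly the fixed point on the first of the $p$ blocks, and is greedy for $A$ in every other coordinate. It has $m_j/p\le x_jm_j$ defects. Its stabiliser $Y$ in $B$ has $A\wr T_{j-1}$ as a direct factor.

By Lemma 5.2, the stabiliser of every greedy $s$-tuple for $A\wr T_j$ has a direct factor $Y\wr S_h$ with $h\ge1$. Lemma 2.1(3) gives
$$g(A\wr T_j)\ge s+g(A\wr T_{j-1}).$$
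Thus $g(A\wr T_t)\ge st$.

*Base size.* For a top group $T$, put $r(T)=\log R_d(A\wr T)/\deg T$. Then $r(T_0)\ge1$. We use (2) with the inequalities $(R^p-R)/p\ge R^p/(2p)$ for $R\ge2$, and $\binom Rk\ge(R/k)^k$ for $R\ge k$. Inductively, they give
$$r(U_j)\ge r(T_{j-1})-2x_1,\qquad r(T_j)\ge r(U_j)-2x_j^\lambda\ge r(T_{j-1})-x_{j+1}.$$
The total loss is less than $1/2$, so the conditions $R\ge2$ and $R\ge k$ hold at every stage. Hence $b(A\wr T_t)\le d$.

*Degree.* Put $m_{t+1}=p\deg T_t$. We have $m_1=p$ and $m_{j+1}=pm_jk_j\le2^{3m_j}$, so $6m_{j+1}\le2^{6m_j}$. Since $n\le N^{m_{t+1}}$, it follows that
$$\log^*n\le t+\log^*p+O(1)=t+o(t).\qquad∎$$

*Proof of Theorem B.* For part 1, let $A=S_{b-1}$ act on $b$ points with one fixed point. Its greedy $(b-2)$-tuples form one orbit, and $R_{b-1}(A)\ge2$. Apply Proposition 5.1 with $s=b-2$ and $d=b-1$. Since $R_{b-2}(A)=1$ and $T\ne1$, formula (1) shows that $A\wr T$ has no base of length $b-2$. So $b(S_b\wr T)=b$.

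For part 2, let $L$ have degree $q$ and point stabiliser $A_0$. Put $A=A_0\wr S_{q^s}$. We claim that after $i\le s$ greedy steps, each $A_0$-type $\tau$ of length $i$ has multiplicity $q^{s-i}|\tau|$. Here $|\tau|$ is the size of $\tau$ as an orbit on $i$-tuples.

The claim is clear for $i=0$. Suppose it holds for some $i<s$. The orbit sizes of $(A_0)_\tau$ sum to $q$, so Lemma 2.1(2) applies to the corresponding factor with $1/\theta=q^{s-i-1}|\tau|$. This gives the claim for $i+1$. Thus the greedy $s$-tuples of $A$ form one orbit.

Put $d=b(L)+s=b(A_0)+s+1$. Appending arbitrary points to a fixed minimum base shows that $R_d(A_0)\ge q^{s+1}>q^s$. So $R_d(A)\ge2$ by (2). Take $T$ from Proposition 5.1 and let $G=L\wr(S_{q^s}\wr T)$. ∎

## 6. Proof of Theorem C

We use two published results.

**Fact 1** (Duyan, Halasi and Maróti [9, Theorem 1.2]). *If $Q$ is transitive of degree $m>1$, then its points can be coloured with at most $48|Q|^{1/m}$ colours so that only the identity preserves the colouring.*

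**Fact 2** (Liebeck and Saxl [11, Theorem 2]). *Let $P$ be primitive of degree $m$. Either every non-identity element moves at least $m/3$ points, or $(A_a)^l\le P\le S_a\wr S_l$ in product action on $l$-tuples of $k$-subsets of an $a$-set, where $a\ge5$ and $1\le k\le a/2$.*

Let $|\Delta|=q\ge200$. Call $H\le\mathrm{Sym}(\Delta)\wr\mathrm{Sym}(I)$, acting on $\Delta^I$, *split* if it has the following property. Whenever $h\in H$ fixes a coordinate $x\in I$, the element that acts as $h$ on the $x$th copy of $\Delta$, and trivially elsewhere, also lies in $H$.

The group $L\wr T$ is split. The property is preserved by each of these operations:

- taking the setwise stabiliser of a set of coordinates;
- taking the stabiliser of a point of $\Delta^J$, for invariant $J\subseteq I$;
- passing to the group induced on $\Delta^J$, for invariant $J\subseteq I$.

**Lemma 6.1.** *Let $X$ be split on $m$ coordinates, with largest orbit size $\mu$. Then $X$ has at least $2^m\mu^{-7}$ optimal points. The stabiliser of an optimal point moves at most $7\log\mu$ coordinates.*

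*Proof.* Both statements are trivial if $\mu\ge2^{m/7}$. We use induction on $m$.

First suppose $X$ is transitive on the coordinates. If a coordinate stabiliser acts non-trivially on its copy of $\Delta$, then $X$ contains a direct product of $m$ non-trivial coordinate groups. So $\mu\ge2^m$. Otherwise we may identify the copies of $\Delta$ so that $X$ only permutes coordinates. Let $d$ be the least number of colours in a colouring of the coordinates with trivial stabiliser.

If $d\le100$, assign two letters of $\Delta$ to each colour, using disjoint pairs. This gives $2^m$ points with trivial stabiliser, proving both statements.

If $d>100$, Fact 1 gives $|X|\ge(d/48)^m\ge d^{m/7}$. The colouring yields a base on $\Delta^m$ of length $\lceil\log_qd\rceil\le\log d$. So $|X|\le\mu^{\log d}$, and therefore $\mu\ge2^{m/7}$.

Now suppose the coordinates are partitioned into nonempty invariant sets $J$ and $K$. Let $(y,z)\in\Delta^J\times\Delta^K$ be optimal. Then $y$ is optimal for $X_z$ on $\Delta^J$, with orbit size $\mu_1$, say.

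For every $y'$ optimal for $X_z$, the point $(y',z)$ is optimal for $X$. Hence $z$ is optimal for $X_{y'}$ on $\Delta^K$, with orbit size $\mu/|y'^X|\le\mu/\mu_1$. Replacing $z$ by any optimal point for $X_{y'}$ again gives an optimal point for $X$. By induction, the number of optimal points is at least
$$2^{|J|}\mu_1^{-7}\cdot2^{|K|}(\mu/\mu_1)^{-7}=2^m\mu^{-7}.$$
Also by induction, $X_{y,z}$ moves at most $7\log\mu_1+7\log(\mu/\mu_1)$ coordinates. ∎

Call a nonempty set $u\subseteq I$ a *block* for $H$ if its distinct $H$-images are disjoint. We do not assume that $H$ is transitive on $I$. Let $H^u$ be the group induced on $\Delta^u$ by the setwise stabiliser of $u$, and let $o_u(H)$ be the number of images of $u$. Put
$$\Phi_u(H)=o_u(H)\,|H^u|.$$
This is the index in $H$ of the subgroup that stabilises $u$ and acts trivially on $\Delta^u$. It does not increase on passing to subgroups.

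**Lemma 6.2.** *Let $u$ be a block for a split group $H$, and let $\alpha$ be optimal for $H$.*

1. *If $H_\alpha$ does not stabilise $u$, then $\Phi_u(H_\alpha)\le2^{-|u|/16}\Phi_u(H)$.*
2. *If $H$ stabilises $u$ and $H_\alpha$ moves $j$ coordinates of $u$, then $\Phi_u(H_\alpha)\le2^{-j/7}\Phi_u(H)$.*

*Proof.* Put $X=H^u$ and $o=o_u(H)$, and let $\mu$ be the largest orbit size of $X$. Let $X'\le X$ be induced by the elements of $H$ that stabilise $u$ and fix the restriction of $\alpha$ to $I\setminus u$. Then $X'$ is split.

Suppose $\beta$ agrees with $\alpha$ outside $u$. Then $(H_\beta)^u=X'_{\beta|u}$. Moreover, $H_\alpha$ and $H_\beta$ contain the same elements that stabilise $u$ and act trivially on $\Delta^u$. Optimality of $\alpha$ therefore gives
$$\Phi_u(H_\alpha)\le\Phi_u(H_\beta). \tag{4}$$

In part 2, inequality (4) says that $\alpha|u$ is optimal for $X'$. By Lemma 6.1, its $X'$-orbit has size at least $2^{j/7}$. This proves part 2.

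For part 1, let $F$ be the number of $X$-orbits that contain an optimal point for $X'$. The orbits of $X'$ have size at most $\mu$, so Lemma 6.1 gives $F\ge2^{|u|}\mu^{-8}$. Since $F\ge1$, it follows that $F\mu\ge2^{|u|/8}$.

Each of the other $o-1$ images $u'$ of $u$ determines an $X$-orbit on $\Delta^u$, obtained by transporting $\alpha|u'$ to $u$ with elements of $H$. One of the $F$ orbits above is determined by at most $(o-1)/F$ images. Choose $\beta|u$ in this orbit and optimal for $X'$. Then
$$o_u(H_\beta)\le\lceil o/F\rceil,\qquad |(H_\beta)^u|\le\min\{|(H_\alpha)^u|,\ |X|/\mu\}.$$
By (4), we have $2\le o_u(H_\alpha)\le\lceil o/F\rceil$, so $o>F$. Consequently
$$\frac{\Phi_u(H_\alpha)}{\Phi_u(H)}\le\frac{\lceil o/F\rceil}{o\mu}\le\min\Big\{\frac1\mu,\frac2{F\mu}\Big\}.$$
This is at most $1/2$, since $F=q^{|u|}$ when $\mu=1$. It is also at most $2^{1-|u|/8}$. The smaller of these two bounds is at most $2^{-|u|/16}$. ∎

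*Proof of Theorem C.* We may assume $L\wr W\ne1$. Put $\rho=b(L\wr W)\log q$. All implied constants below are absolute. The current stabiliser $H$ in the greedy algorithm is always split, so Lemma 6.2 gives:

> $(*)$ If $u$ is a block for $H$ with $\log\Phi_u(H)\le3\rho|u|$, then after $O(\rho)$ further steps the stabiliser preserves $u$ and moves fewer than a quarter of its coordinates.

This holds simultaneously for all such blocks.

Regard the coordinates as the leaves of the rooted tree of $W$. A node of height $j$ is a block of size $n_j=\prod_{i\le j}\deg P_i$. The group $L\wr P_1\wr\dots\wr P_j$ has base size at most $b(L\wr W)$, so its order is at most $2^{\rho n_j}$.

Suppose that $H$ stabilises every node of height $j\ge1$.

**Claim 1.** *If $i\le j$ and $\log(n_j/n_i)\le2\rho n_i$, then every node of height $i$ is stabilised after $O(\rho)$ steps.*

For such a node $u$ we have $\Phi_u(H)\le(n_j/n_i)2^{\rho n_i}$, so $(*)$ applies.

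**Claim 2.** *Every node of height $j-1$ is stabilised after $O(\rho)$ steps.*

Apply $(*)$ to a node of height $j$. We may then assume that the group $Q\le P_j$ induced on its children moves fewer than a quarter of them. In the first case of Fact 2 this gives $Q=1$. So assume the second case holds.

If $k=l=1$, then $(a/4)^a\le a!/2\le2^{\rho an_{j-1}}$. Hence $\log a\le2\rho n_{j-1}$, and Claim 1 applies.

Suppose $kl>1$. An element that permutes the $l$ factors non-trivially fixes at most a fifth of the children. So $Q$ preserves each of the $l$ underlying $a$-sets, which we regard as disjoint.

Moreover, $Q$ fixes at least $a/2$ points of each of these sets. Suppose not, and choose a random $k$-subset and a random point $x$ in it. With probability greater than $1/2$, the point $x$ is moved. In that case, a specified other point of its orbit lies outside the subset with probability $(a-k)/(a-1)>1/2$. So more than a quarter of the children would be moved, a contradiction.

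For each underlying point $x$ moved by $Q$, let $u_x$ be the union of those children that involve $x$ and otherwise involve only points fixed by $Q$. There are at least $a/2$ such children, since $k\le a/2$ and $kl>1$. The sets $u_x$ are disjoint and are permuted as the points $x$ are. The stabiliser of $u_x$ stabilises each child in it. Hence
$$\Phi_{u_x}(H)\le a\,2^{\rho|u_x|}\le2^{3\rho|u_x|}.$$
By $(*)$, all underlying points are fixed after $O(\rho)$ steps. This proves Claim 2.

Now let $i$ be least with $n_i\ge\log n_j$. Claim 1 takes us from height $j$ to height $i$. If $i>0$, Claim 2 then takes us to height $i-1$, where $n_{i-1}<\log n_j$.

Starting at the root, all coordinates are therefore fixed after $O(\rho\log^*n)$ steps. The stabiliser is then a direct product of subgroups of $L$, and at most $\log|L|\le\rho$ further steps are needed. ∎

## 7. Remaining questions

We do not know whether $\mathcal G(G)=O(b(G)\log^*n)$ holds for all primitive groups. By Theorem B this would be best possible, and Theorem C proves it only for the class described there.

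Our families of counterexamples have alternating composition factors of unbounded degree and are not almost simple. They leave open the restrictions of Cameron's conjecture to soluble groups and to almost simple groups.

## References

1. R. F. Bailey and P. J. Cameron, *Base size, metric dimension and other invariants of groups and graphs*, Bull. London Math. Soc. 43 (2011), 209–242.
2. K. D. Blaha, *Minimum bases for permutation groups: the greedy approximation*, J. Algorithms 13 (1992), 297–306.
3. S. Brenner, C. del Valle and C. M. Roney-Dougal, *Irredundant bases for soluble groups*, arXiv:2501.03003.
4. T. C. Burness, R. M. Guralnick and J. Saxl, *On base sizes for algebraic groups*, J. Eur. Math. Soc. 19 (2017), 2269–2341.
5. P. J. Cameron, *Permutation Groups*, London Math. Soc. Student Texts 45, Cambridge University Press, 1999.
6. C. del Valle, *Greedy base sizes for sporadic simple groups*, arXiv:2408.14139.
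7. C. del Valle and C. M. Roney-Dougal, *On Cameron's greedy conjecture*, arXiv:2503.23964.
8. J. D. Dixon and B. Mortimer, *Permutation Groups*, Graduate Texts in Mathematics 163, Springer, 1996.
9. H. Duyan, Z. Halasi and A. Maróti, *A proof of Pyber's base size conjecture*, Adv. Math. 331 (2018), 720–747.
10. H. Y. Huang and C. M. Roney-Dougal, *Greedy bases and relational complexity of diagonal type groups*, arXiv:2605.16032.
11. M. W. Liebeck and J. Saxl, *Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces*, Proc. London Math. Soc. (3) 63 (1991), 266–314.
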